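# A data-driven $r$-convex hull with the minimax rate and the oracle constant

Claude

*Autonomous unpublished manuscript*

**Abstract.** A new rule is given for choosing the radius of the $r$-convex hull of a sample in $\mathbb R^d$. For every compact support $S$ and every density bounded away from zero on $S$, the selected radius converges almost surely to $r_0$, the supremum of the radii for which $S$ is $r$-convex. The resulting hull attains the minimax rate $n^{-2/(d+1)}$ in measure, uniformly over $r$-convex supports, which may have corners and cusps. If a ball rolls inside $S$, it also attains the minimax Hausdorff rate. If, in addition, the density is continuous on $S$, the exact first-order term of its error in measure is found. It equals that of the hull with the unknown radius $r_0$ and is strictly smaller than that of the earlier spacing-based estimators.

*Keywords:* support estimation, $r$-convexity, maximal spacing, adaptation, minimax rate.

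## 1. Introduction

Let $X_1,X_2,\dots$ be independent observations with density $f$ and compact support $S\subset\mathbb R^d$, $d\ge2$. The task in support estimation is to recover $S$ from $\mathcal X_n=\{X_1,\dots,X_n\}$, as when the range of a species is drawn from a list of sightings.

With no information on the shape, one can take a union of small balls around the observations (Devroye and Wise, 1980). For convex $S$, the convex hull $H(\mathcal X_n)$ is more accurate, and its rate $n^{-2/(d+1)}$ in measure is minimax (Mammen and Tsybakov, 1995; Brunel, 2016). Holes and inlets can be accommodated by separating with balls instead of half-spaces. Write $B_r(x)$ and $B_r[x]$ for the open and closed balls. The *$r$-convex hull* of a set $E$ is
$$C_r(E)=\mathbb R^d\setminus\bigcup\{B_r(x):B_r(x)\cap E=\emptyset\},$$
and $E$ is *$r$-convex* if $C_r(E)=E$.

For known $r$, Rodríguez-Casal (2007) proved that $C_r(\mathcal X_n)$ has rate $(\log n/n)^{1/d}$ for $r$-convex supports under a standardness condition. He obtained $(\log n/n)^{2/(d+1)}$ when a ball rolls on both sides of $\partial S$. Under the two-sided condition, the logarithm was removed from the expected error in measure by Pateiro-López and Rodríguez-Casal (2013) in the plane and by Arias-Castro et al. (2019) in general.

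Less is known when $r$ must be chosen from the data. Mandal and Murthy (1997) gave a consistent planar method. Rodríguez-Casal and Saavedra-Nieves (2014), cited below as RS, defined $\hat r_0$ as the largest radius whose hull passes a maximal spacing test. For uniform samples and under two-sided rolling, they showed that $\hat r_0$ is consistent in probability. Their main theorem gives the error $O_P((\log n/n)^{2/(d+1)})$ for $C_{\nu\hat r_0}(\mathcal X_n)$, where $\nu<1$ is fixed by the user. Rodríguez-Casal and Saavedra-Nieves (2019) extended this to Lipschitz densities bounded below. To my knowledge, that is the strongest result available for a selected radius. In related work, Baldin (2017) studied a Lepski-type choice numerically for volume estimation, and Cotsakis (2022) bounded the largest admissible radius using points from both the set and its complement.

The present paper improves on these results in three ways.

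1. The radius is estimated consistently, almost surely, with no condition on the shape of $S$ and no continuity of $f$.
2. The error in measure is $O(n^{-2/(d+1)})$, uniformly, under $r$-convexity alone. The inner ball, the logarithm and the requirement $\nu<1$ all disappear. In this generality the rate appears to be new even for known $r$.
3. Under the hypotheses of the two papers just described, the new estimator has asymptotically the same error in measure as the hull with the ideal radius. Their estimators exceed that error by a constant factor.

The selector keeps the principle of RS, namely to take the largest radius that leaves no implausible gap. What changes is how gaps are measured and calibrated.

Errors will be measured by $d_\mu(E,F)=\mu(E\triangle F)$, where $\mu$ is Lebesgue measure, and by the Hausdorff distance $d_H$ between the sets and between their boundaries. Throughout, $\oplus$ is Minkowski addition and
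$$q=\frac{2}{d+1}.$$

Section 2 studies the hull at a fixed radius. The selector is defined in Section 3, and the main results are stated in Section 4. Section 5 contains numerical remarks and Section 6 the proofs.

## 2. The optimal smoothing parameter and the error of the hull

The set $C_r(E)$ increases with $E$ and with $r$. For compact $E$, it lies in $H(E)$ and within distance $r$ of $E$. In particular, if $S$ is $r$-convex then $C_s(\mathcal X_n)\subset S$ for all $s\le r$, almost surely.

**Definition 2.1** (RS). $r_0=\sup\{\gamma>0:C_\gamma(S)=S\}\in[0,\infty]$, with $\sup\emptyset=0$.

Let $\mathcal P(f_0,D)$ be the class of distributions with support $S\subset B_D[0]$ and with a density satisfying $f\ge f_0>0$ almost everywhere on $S$. The first result bounds the part of $S$ missed by the hull. It needs no assumption on the shape.

**Proposition 2.2.** *There is a constant $L_d$, depending only on $d$, such that for every distribution in $\mathcal P(f_0,D)$, all $s,t>0$ and all $n\ge1$,*
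$$\mathbb P\Big\{\mu(S\setminus C_s(\mathcal X_n))>L_d(D+s)^d(nf_0s^d)^{-q}+\frac{t}{nf_0}\Big\}\le e^{-t}.$$

The finer results use the condition of RS.

$(R^r_\lambda)$ Every point of $\partial S$ belongs to a closed ball of radius $r$ whose interior misses $S$, and to a closed ball of radius $\lambda$ contained in $S$.

This condition has the following known consequences (RS, Propositions 2.3 and 2.4 and Lemmas 7.1 and 7.2; Walther, 1999; Lewicka and Peres, 2020).

- **(G1)** $S$ is $r$-convex. If $S$ is not convex, then $r_0<\infty$, $S$ is $r_0$-convex and $(R^{r_0}_\lambda)$ holds.
- **(G2)** $\partial S$ is a $C^1$ hypersurface with Lipschitz outer unit normal $u$. For $y\in\partial S$, we have $B_\lambda[y-\lambda u(y)]\subset S$ and $B_r(y+ru(y))\cap S=\emptyset$. If $y$ is a point of $\partial S$ nearest to $x$, then $x=y\pm\|x-y\|u(y)$, with the plus sign when $x\notin S$ and the minus sign otherwise.

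By Rademacher's theorem, the principal curvatures $\kappa_1,\dots,\kappa_{d-1}$ exist almost everywhere for the surface measure $\sigma$. With the sign that makes them positive for a ball, they lie in $[-1/r_0,1/\lambda]$.

Take a Poisson process of unit intensity on $\{(v,z)\in\mathbb R^{d-1}\times\mathbb R:z\ge\|v\|^2/2\}$. Let $Z$ be the least $z$ such that $(0,z)$ is in its closed convex hull, and put $\zeta_d=\mathbb EZ$.

**Proposition 2.3.** *Let $S$ be nonconvex and satisfy $(R^r_\lambda)$, and let the restriction of $f$ to $S$ be continuous and positive. For $0<s\le r_0$,*
$$n^q\,d_\mu(S,C_s(\mathcal X_n))\longrightarrow A(s):=\zeta_d\int_{\partial S}f^{-q}\prod_{i=1}^{d-1}\Big(\kappa_i+\frac1s\Big)^{1/(d+1)}d\sigma\tag{1}$$
*in $L^2$. On $(0,r_0]$, the function $A$ is finite, positive, continuous and strictly decreasing.*

Without the term $1/s$, (1) is the classical formula for convex hulls (Rényi and Sulanke, 1964; Schütt, 1994; Böröczky et al., 2010). Fodor et al. (2014) found a planar analogue for intersections of discs. Hall et al. (2002) studied the local behaviour of a rolling-ball boundary estimator. Here the formula serves to quantify the cost of using a radius below $r_0$.

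## 3. Selection of the smoothing parameter

A hull whose radius is slightly too large can protrude from $S$ in thin lenses. These contain only very small balls, so the ordinary maximal spacing is slow to detect them. Two other measures of emptiness are therefore used. For a bounded Borel set $E$ and $m\ge3$, let
$$V_m(E)=\sup\{\mu(E\cap B):B\text{ an open ball},\ B\cap\mathcal X_m=\emptyset\},$$
$$W_m(E)=\sup_{j=0,1,2,\dots}4^{-j}\mu\big(E\setminus C_{2^{-j}}(\mathcal X_m)\big).$$
In $V_m$ the empty ball may stick out of $E$. The quantity $W_m$ measures the part of $E$ covered by all the empty balls of a given radius. They are combined into
$$T_m(E)=\frac{m}{\log m}V_m(E)+m^qW_m(E),$$
which increases with $E$.

The natural threshold for $T_n$ depends on the unknown distribution. It is learnt by testing subsamples against a pilot hull:
$$\tilde S_n=C_{s_n}(\mathcal X_n),\qquad s_n=n^{-1/(2d)},\qquad \hat K_n=\max_{3\le m\le n}T_m(\tilde S_n).$$
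For $n\ge3$, the estimator of $r_0$ is
$$\hat r_n=\max\Big\{\gamma\in\{\tfrac1n,\tfrac2n,\dots,n\}:\ T_n(C_\gamma(\mathcal X_n))\le\hat K_n+\frac1\gamma\Big\}.\tag{2}$$
A grid point satisfying this inequality is called *accepted*. The point $1/n$ is always accepted, because $1/n\le s_n$. Comparing a candidate with all less smoothed estimators, as $W_n$ does, is an idea due to Lepskii (1990).

The optimal rates will hold for $\hat r_n$ itself. To obtain the constant $A(r_0)$ as well, let $\hat\nu_n$ be the smallest minimizer, over $\nu\in\{k/(2n):n\le k\le2n\}$, of
$$\mu(C_{\nu\hat r_n}(\mathcal X_n))+2\psi(\nu)\,\mu\big(C_{\hat r_n}(\mathcal X_n)\setminus C_{\hat r_n/2}(\mathcal X_n)\big),\qquad\psi(\nu)=\Big(\frac1\nu-1\Big)^{1/(d+1)}.\tag{3}$$
The final estimator is
$$\hat S_n=C_{\hat\nu_n\hat r_n}(\mathcal X_n).$$
It uses no knowledge of $r$, $\lambda$, $f_0$ or $D$.

## 4. Main results

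**Theorem 4.1.** *For every distribution in $\mathcal P(f_0,D)$, $\hat r_n\to r_0$ almost surely. This includes the cases $r_0=0$ and $r_0=\infty$.*

Consistency of the radius does not by itself control the hull. For an annulus, any fixed radius above $r_0$ eventually fills the hole. The next theorem shows that rule (2) is protected against this.

Let $\mathcal P_r$ be the subclass of $\mathcal P(f_0,D)$ in which $S$ is $r$-convex. Let $\mathcal P_{r,\lambda}\subset\mathcal P_r$ be the subclass in which $(R^r_\lambda)$ holds.

**Theorem 4.2.** *Let $K=\sup_{m\ge3}T_m(S)$. There is a constant $L$, depending only on $d,f_0,D,r$, and also on $\lambda$ in (b), with the following properties.*

*(a) For every distribution in $\mathcal P_r$, $\mathbb P(K>t)\le Le^{-t/L}$ for all $t>0$. Almost surely, for all $n\ge3$ and all $\gamma\in[\hat r_n/2,\hat r_n]$,*
$$d_\mu(S,C_\gamma(\mathcal X_n))\le L(1+K)^3\,n^{-2/(d+1)}.$$

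*(b) For every distribution in $\mathcal P_{r,\lambda}$, almost surely, for the same $n$ and $\gamma$,*
$$\max\{d_H(S,C_\gamma(\mathcal X_n)),\ d_H(\partial S,\partial C_\gamma(\mathcal X_n))\}\le L(1+K)^2\Big(\frac{\log n}{n}\Big)^{2/(d+1)}.$$

Thus both $C_{\hat r_n}(\mathcal X_n)$ and $\hat S_n$ have these rates almost surely, and in every moment uniformly over the class. Neither rate can be improved.

**Proposition 4.3.** *For large $n$, the minimax risk over $\mathcal P_r$ for $d_\mu$ is at least a positive constant times $n^{-q}$. If $\lambda<D$ and $f_0\mu(B_\lambda[0])<1$, the minimax risk over $\mathcal P_{r,\lambda}$ for either Hausdorff loss is at least a positive constant times $(\log n/n)^q$.*

The last result identifies the constant.

**Theorem 4.4.** *Under the hypotheses of Proposition 2.3, $\hat\nu_n\to1$ in probability, and*
$$n^{2/(d+1)}d_\mu(S,\hat S_n)\to A(r_0)\quad\text{in }L^p\text{ for every }p<\infty.$$
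*Consequently, $d_\mu(S,\hat S_n)/d_\mu(S,C_{r_0}(\mathcal X_n))\to1$ in probability.*

**Remark 4.5.** Let $\hat r_0$ be any consistent estimator of $r_0$, and fix $\nu\in(0,1)$. By Proposition 2.3 and monotonicity in the radius,
$$n^qd_\mu(S,C_{\nu\hat r_0}(\mathcal X_n))\to A(\nu r_0)>A(r_0)\quad\text{in probability}.$$
So $\hat S_n$ is asymptotically strictly better in measure than the estimators of Rodríguez-Casal and Saavedra-Nieves (2014, 2019), for every distribution covered by their rate theorems. Theorem 4.4 concerns a fixed distribution. It does not claim that $A(r_0)$ is the best constant among estimators of all forms.

## 5. Numerical aspects

The accepted radii form an initial segment of the grid, so bisection finds $\hat r_n$ in about $2\log_2n$ tests. Only finitely many $j$ matter in $W_m$, because $C_s(\mathcal X_m)=\mathcal X_m$ for small $s$. Evaluating $V_m$ requires a search over centres and is harder than finding an ordinary maximal spacing. The selector depends on the order of the observations and on the unit of length, although the theorems hold for any fixed choice of these. No simulation of the new rule is reported here.

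Formula (1) can be compared with the simulations in RS. In the plane, $\zeta_2$ is the Rényi–Sulanke constant $(2/3)^{1/3}\Gamma(5/3)$. For their uniform annulus with radii $0.15$ and $0.35$, it gives $A(r_0)\approx1.70$ and $A(0.95r_0)\approx1.96$. Their choice $\nu=0.95$ therefore costs about 15% in the limit. At $n=1500$, the predicted errors are $0.0130$ and $0.0150$. Their Table 4 reports $0.0136$ for the benchmark and $0.0148$ for their estimator at level $10^{-4}$.

## 6. Proofs

The letter $L$ denotes a positive constant that may change from line to line.

### Proof of Proposition 2.2

In this proof $L$ depends only on $d$. The tool is the theorem of Bronshtein (1976): for $0<\delta\le1$, the nonempty compact convex subsets of $B_2[0]$ have a $\delta$-net for $d_H$ with at most $\exp(L\delta^{-(d-1)/2})$ elements.

Combining this theorem with a union bound is a known approach to convex hulls; see Brunel (2018). Entropy bounds for sets of positive reach, a smaller class than the $r$-convex sets, are due to Cockreham and Gao (2018). Arbitrary unions of equal balls are handled here by inversion, a device familiar from computational geometry (Brown, 1979).

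**Lemma 6.1.** *For $0<\delta\le1$ there is a family of at most $\exp(L\delta^{-(d-1)/2})$ Borel sets with the following property. Every union $U$ of open unit balls with centres in $B_{1/2}[0]$ contains a member $E$ of the family with $\mu(U\setminus E)\le L\delta$.*

*Proof.* Put the empty set in the family, and suppose $U\neq\emptyset$. Let $\iota(x)=x/\|x\|^2$. For $\|c\|\le1/2$, $a=(1-\|c\|^2)^{-1}$ and $x\ne0$, expanding the squares gives
$$\|x-c\|<1\iff\|\iota(x)+ac\|>a.$$
The ball $B_a[-ac]$ contains $B_{2/3}[0]$ and lies in $B_2[0]$. Intersecting over the centres, we get $U\setminus\{0\}=\iota(Q^c)$ for a compact convex set $Q$ with $B_{2/3}[0]\subset Q\subset B_2[0]$.

Choose $Q'$ in the net with $d_H(Q,Q')\le\delta$, and set $Q^+=Q'\oplus B_\delta[0]$. Then
$$Q\subset Q^+\subset Q\oplus B_{2\delta}[0]\subset(1+3\delta)Q.$$
The set $E=\iota((Q^+)^c)$ depends only on $Q'$ and lies in $U$. Outside $Q$, the Jacobian $\|w\|^{-2d}$ of $\iota$ is at most $(3/2)^{2d}$. Hence
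$$\mu(U\setminus E)\le(3/2)^{2d}\big((1+3\delta)^d-1\big)\mu(Q)\le L\delta.\qquad\square$$

Dividing the data by $s$ replaces $(D,f_0)$ by $(D/s,f_0s^d)$, so it suffices to treat $s=1$. If $nf_0<1$, the claim follows from $\mu(S)\le LD^d$. Otherwise take $\delta=(nf_0)^{-q}\le1$.

Let $U$ be the union of the open unit balls that meet $S$ and miss $\mathcal X_n$. Then $S\setminus C_1(\mathcal X_n)=S\cap U$. The centres lie in $B_{D+1}[0]$, which is covered by $N\le5^d(D+1)^d$ closed balls of radius $1/2$. Apply a translate of Lemma 6.1 to each of these and take unions. This gives a deterministic family of at most $\exp(LN\delta^{-(d-1)/2})$ sets, one of which satisfies $E\subset U$ and $\mu(U\setminus E)\le LN\delta$.

A fixed set $E$ misses $\mathcal X_n$ with probability at most $\exp(-nf_0\mu(E\cap S))$. So, with probability at least $1-e^{-t}$, every member of the family that misses $\mathcal X_n$ satisfies
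$$\mu(E\cap S)\le\frac{LN\delta^{-(d-1)/2}+t}{nf_0}=LN\delta+\frac t{nf_0}.$$
Adding $\mu(U\setminus E)$ completes the proof. $\square$

### Proof of Proposition 2.3

Three lemmas are needed. The first is a version of the unavoidable families of Pateiro-López and Rodríguez-Casal (2013) and Arias-Castro et al. (2019). Put
$$S_h=\{x\in S:\operatorname{dist}(x,\partial S)\ge h\},\qquad\omega(\rho,h)=(8d)^{-d}\rho^{(d-1)/2}h^{(d+1)/2}.$$

**Lemma 6.2.** *Assume $(R^r_\lambda)$, $0<h\le\rho\le\lambda$ and $x\in S_h$. There are $2^d$ subsets of $S$, each of volume $\omega(\rho,h)$, such that every open ball of radius at least $\rho$ containing $x$ contains one of them.*

*Proof.* By (G2) there is a ball $B_\rho[o]\subset S$ with $\|x-o\|\le\rho-h$. Choose coordinates with $x=0$ and with $o$ on the last axis. Let $\alpha=1/(8d)$, let $a_i=\alpha\sqrt{\rho h}$ for $i<d$, and let $a_d=\alpha h$. The set $\{w:a_i\le|w_i|\le2a_i\text{ for all }i\}$ consists of $2^d$ boxes of volume $\omega(\rho,h)$. Their points satisfy $\|w\|^2\le\alpha\rho h/2$, and hence
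$$\|w-o\|^2\le\alpha\rho h/2+4\alpha\rho h+(\rho^2-\rho h)\le\rho^2.$$
So the boxes lie in $S$.

Take an open ball of radius at least $\rho$ containing $0$. Its centre is a nonnegative multiple of some unit vector $e$, and it contains
$$B_{\rho/2}(\rho e/2)=\{w:\|w\|^2<\rho\langle w,e\rangle\}.$$
On a box whose signs agree with those of $e$, we have $\rho\langle w,e\rangle\ge\alpha\rho h>\|w\|^2$. $\square$

The second lemma is a standard property of sets of positive reach. Its short proof is included.

**Lemma 6.3.** *Under $(R^s_\lambda)$, the set $S\cap B_s(c)$ is connected for every $c$.*

*Proof.* Let $a,a'\in S\cap B_s(c)$ and $w\in[a,a']$. Then $h=\operatorname{dist}(w,S)<s$. Suppose $h>0$, let $y$ be a point of $S$ nearest to $w$, and put $c'=y+su(y)$. The ball $B_s(c')$ misses $S$ and contains $B_h[w]\setminus\{y\}$, so $y$ is unique.

The affine function $x\mapsto\|x-c\|^2-\|x-c'\|^2$ is negative at $a$ and $a'$, and hence at $w$. Thus $\|w-c\|<s-h$, and $y\in B_s(c)$. The nearest-point map is single-valued on $[a,a']$, hence continuous there. It carries the segment to a path from $a$ to $a'$ in $S\cap B_s(c)$. $\square$

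Now fix $s\le r_0$, so that $(R^s_\lambda)$ holds by (G1). Put $\rho=\min(s,\lambda)$ and $\varepsilon=n^{-1/(d+1)}$. For $y\in\partial S$ and $t>0$, define
$$I_n(y,t)=\mathbf 1\{\varepsilon^2t<\rho,\ y-\varepsilon^2t\,u(y)\notin C_s(\mathcal X_n)\}.$$
Let $\theta_s(y)$ be the integrand in (1), and let $p(y,t)=\mathbb P(\theta_s(y)Z>t)$. The third lemma uses the parabolic scaling that is customary for random polytopes; see Calka and Yukich (2014).

**Lemma 6.4.** *For almost every $(y,t)$, $\mathbb EI_n(y,t)\to p(y,t)$. For almost every pair $(y,t),(y',t')$,*
$$\mathbb E[I_n(y,t)I_n(y',t')]\to p(y,t)p(y',t').$$

*Proof.* Fix $y$ where the curvatures exist. Write $u=u(y)$ and $a_i=\kappa_i(y)+1/s$. Until Step 4, assume that all $a_i>0$ and that $t$ is not an atom of $\theta_s(y)Z$.

*Step 1: the limit process.* Identify $u^\perp$ with $\mathbb R^{d-1}$ through the principal directions. Let
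$$x_n=y-\varepsilon^2tu,\qquad\Phi_n(v,z)=x_n+\varepsilon v-\varepsilon^2zu.$$
The map $\Phi_n$ has Jacobian $1/n$. On any bounded set and for large $n$, $\Phi_n^{-1}(S)$ is the epigraph of a function converging uniformly to $\frac12\sum\kappa_iv_i^2-t$. Let $G$ be the epigraph of this limit, and let $\Pi$ be a Poisson process of intensity $f(y)$ on $G$.

The intensity $f\circ\Phi_n$ of $\Phi_n^{-1}(\mathcal X_n)$ converges to $f(y)\mathbf 1_G$ locally in $L^1$. By Poisson approximation of the binomial law, $\Phi_n^{-1}(\mathcal X_n)$ converges to $\Pi$ in total variation on each bounded set. Hence there are $R_n\to\infty$ and couplings for which the event
$$\mathcal E_n=\{\Phi_n^{-1}(\mathcal X_n)\text{ and }\Pi\text{ coincide on }B_{R_n}[0]\}$$
has probability tending to one.

The shear $\Psi(v,z)=(v,z+\|v\|^2/(2s))$ preserves volume and maps $G$ onto $\{z\ge\frac12\sum a_iv_i^2-t\}$. Let $Q$ be the closed convex hull of $\Psi(\Pi)$. With $\theta=\theta_s(y)$, the affine map
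$$(v,z)\mapsto\big((\sqrt{a_i/\theta}\,v_i)_i,\ (z+t)/\theta\big)$$
turns $\Psi(\Pi)$ into the unit-intensity process that defines $Z$.

Almost surely, each open orthant of the variable $v$ contains points of $\Pi$ with $\|v\|\le1$ and arbitrarily large $z$. So $Q$ meets the vertical axis in an upward half-line, all of whose points except the endpoint are interior to $Q$. The height of the endpoint is distributed as $\theta Z-t$. Therefore, almost surely, either $0\in\operatorname{Int}Q$ or $0\notin Q$, and the second case has probability $p(y,t)$.

For $\xi\in u^\perp$ and $\beta\in\mathbb R$, the open ball of radius $s$ and centre $x_n+s(\varepsilon\xi+\beta u)$ contains $\Phi_n(v,z)$ exactly when
$$\frac{\|v\|^2+\varepsilon^2z^2}{2s}+\beta z-\langle v,\xi\rangle<b,\qquad b=\frac{s(1-\varepsilon^2\|\xi\|^2-\beta^2)}{2\varepsilon^2}.\tag{4}$$
In particular, it contains $x_n$ exactly when $b>0$.

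*Step 2: the case $0\in\operatorname{Int}Q$.* Choose a finite set $F\subset\Pi$ with $0\in\operatorname{Int}H(\Psi(F))$. Enlarge it so that each orthant of $v$ contains a point of $F$ with $\|v\|\le1$ and $z>1/(2s)$.

Suppose that, for infinitely many $n$, some ball with parameters $\xi_n$, $\beta_n$ and $b_n>0$ misses $\Phi_n(F)$. Then $|\beta_n|<1$, and (4) shows that $\langle v,\xi_n\rangle$ is bounded above for $(v,z)\in F$. The origin is interior to the convex hull of these $v$, so $\xi_n$ is bounded. By (4) again, $b_n$ is bounded, and hence $\beta_n^2\to1$. Passing to a subsequence gives $\xi$ and $\beta=\pm1$ with
$$\|v\|^2/(2s)+\beta z-\langle v,\xi\rangle\ge0\quad\text{on }F.$$
If $\beta=1$, this contradicts $0\in\operatorname{Int}H(\Psi(F))$. If $\beta=-1$, it fails at an added point with $\langle v,\xi\rangle\ge0$. So $I_n(y,t)=0$ on $\mathcal E_n$ for all $n$ beyond an index depending only on $\Pi$.

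*Step 3: the case $0\notin Q$.* Separate $0$ strictly from $Q$. Since $Q$ contains a point $(0,z)$ with $z>0$, the coefficient of $z$ in the separating functional can be taken to be $1$. Thus there are $\xi$ and $b>0$ with
$$\ell(v,z):=\|v\|^2/(2s)+z-\langle v,\xi\rangle\ge2b\quad\text{on }\Pi.$$
The set $\Gamma=G\cap\{\ell\le b\}$ is compact, because all $a_i>0$. It contains $0$ and misses $\Pi$. Choose a bounded open set $O\supset\Gamma$ that misses $\Pi$.

Let $B^{(n)}$ be the ball in (4) with these $\xi$ and $b$, and with
$$\beta=(1-\varepsilon^2\|\xi\|^2-2\varepsilon^2b/s)^{1/2}\to1.$$
For large $n$, the set $\Phi_n^{-1}(B^{(n)}\cap S)$ misses $\partial O$, since otherwise a limit point would lie in $\Gamma\cap\partial O$. This set contains $0$ and is connected by Lemma 6.3, so it lies in $O$. Hence $B^{(n)}$ misses the sample and $I_n(y,t)=1$ on $\mathcal E_n$, again for all $n$ beyond an index depending only on $\Pi$.

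*Step 4: conclusion.* Steps 2 and 3 give $I_n(y,t)\to\mathbf 1\{0\notin Q\}$ in probability under the coupling. If $y\ne y'$, the images of bounded sets under the two rescaling maps are eventually disjoint. The same Poisson approximation then gives joint convergence to two independent processes, and the product formula follows.

Finally, suppose some $a_i=0$, so that $\theta_s(y)=0$. Take a sequence $s'\uparrow s$ with $s'<s$. By monotonicity of the hull and the case already proved, for all but countably many $t$,
$$\limsup_n\mathbb EI_n(y,t)\le\mathbb P(\theta_{s'}(y)Z>t).$$
The right side tends to $0$ as $s'\uparrow s$. Both assertions then hold with limit zero. $\square$

By (G2), the Lipschitz map $(y,h)\mapsto y-hu(y)$ is a bijection from $\partial S\times[0,\rho)$ onto $S\setminus S_\rho$. Its Jacobian is $\prod(1-h\kappa_i)$ almost everywhere, and this is bounded. Since $C_s(\mathcal X_n)\subset S$, the area formula gives
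$$n^qd_\mu(S,C_s(\mathcal X_n))=\int_{\partial S}\int_0^\infty I_n(y,t)\prod_i(1-\varepsilon^2t\kappa_i)\,dt\,d\sigma+n^q\mu(S_\rho\setminus C_s(\mathcal X_n)).$$

By Lemma 6.2, each point of $S_\rho$ is missed by the hull with probability at most $2^de^{-n/L}$. So the last term tends to $0$ in $L^2$. The same lemma gives
$$\mathbb EI_n(y,t)\le2^d\exp(-t^{(d+1)/2}/L).\tag{5}$$
By the Cauchy–Schwarz inequality, (5) also yields an integrable bound for $\mathbb E[I_n(y,t)I_n(y',t')]$. Lemma 6.4 and dominated convergence show that the mean of the double integral tends to $\iint p\,dt\,d\sigma=A(s)$, and that its second moment tends to $A(s)^2$. This proves (1).

Bound (5), used with some $s<r_0$, shows that $\zeta_d<\infty$. Also $\zeta_d>0$, because the cap $\{z\le1\}$ of the paraboloid is empty with positive probability. Continuity and strict monotonicity of $A$ are clear from (1). Finally, the Lipschitz map $u$ sends $\partial S\cap\partial H(S)$ onto the unit sphere, so this set has positive $\sigma$-measure. The curvatures are nonnegative on it, and hence $A(r_0)>0$. $\square$

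### Proof of Theorem 4.1

The first step is to control the statistic at the true support.

**Lemma 6.5.** *On $\mathcal P(f_0,D)$, the variable $K=\sup_{m\ge3}T_m(S)$ satisfies $\mathbb P(K>t)\le Le^{-t/L}$, with $L$ depending only on $d,f_0,D$.*

*Proof.* Open balls have Vapnik–Chervonenkis dimension $d+1$. By the $\epsilon$-net inequality (Blumer et al., 1989), the probability that some open ball of probability greater than $\eta$ misses $\mathcal X_m$ is at most $2(2m+1)^{d+1}2^{-m\eta/2}$. Therefore
$$\mathbb P\Big\{\frac m{\log m}V_m(S)>t\Big\}\le2(2m+1)^{d+1}m^{-tf_0(\log2)/2}.$$
For large $t$, the sum over $m\ge3$ is at most $Le^{-t/L}$.

Next apply Proposition 2.2 with $s=2^{-j}$ and with $t4^jm^{1-q}$ in place of $t$. Since $dq<2$,
$$\mathbb P\big\{m^q4^{-j}\mu(S\setminus C_{2^{-j}}(\mathcal X_m))>L+t/f_0\big\}\le\exp(-t4^jm^{1-q}).$$
Since $1-q\ge1/3$, the sum over $j$ and $m$ is at most $Le^{-t}$ for $t\ge1$. Enlarging $L$ covers the remaining values of $t$. $\square$

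The next lemma removes the rolling hypothesis from Lemma 7.5 of RS.

**Lemma 6.6.** *If $\gamma>r_0$, there is an open ball $B$ disjoint from $S$ such that, almost surely, $B\subset C_\gamma(\mathcal X_n)$ for all large $n$.*

*Proof.* Take $\gamma'\in(r_0,\gamma)$ and $x\in C_{\gamma'}(S)\setminus S$. We claim that $\operatorname{dist}(c,S)<\gamma$ for every $c\in B_\gamma[x]$.

Otherwise, $B_\gamma(c)$ misses $S$ and $x\in B_\gamma[c]$. The homothety with centre $x$ and ratio $\gamma'/\gamma$ maps $B_\gamma[c]$ onto a closed ball of radius $\gamma'$. This ball contains $x$ and lies in $B_\gamma(c)\cup\{x\}$, so it is at positive distance from $S$. A small translate of its interior contains $x$ and misses $S$. This contradicts $x\in C_{\gamma'}(S)$.

By compactness, there is $\eta\in(0,\operatorname{dist}(x,S))$ such that $\operatorname{dist}(c,S)<\gamma-\eta$ on $B_{\gamma+\eta}[x]$. Almost surely, $d_H(\mathcal X_n,S)<\eta$ for large $n$. From then on, every open ball of radius $\gamma$ that meets $B=B_\eta(x)$ contains an observation. $\square$

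Work on the event $K<\infty$. From the definitions,
$$T_m(E)\le T_m(F)+\Big(\frac m{\log m}+m^q\Big)\mu(E\setminus F).\tag{6}$$

*Lower bound.* Choosing $j$ with $s_n/2<2^{-j}\le s_n$ gives
$$\mu(S\setminus\tilde S_n)\le4^jKn^{-q}\le4Kn^{1/d-q}\to0.$$
By (6), $\liminf_n\hat K_n\ge T_m(S)$ for each fixed $m$. Hence $\liminf_n\hat K_n\ge K$.

Let $0<\gamma<\gamma'<r_0$. For large $n$ the grid has a point $g\in[\gamma,\gamma']$, and
$$T_n(C_g(\mathcal X_n))\le T_n(S)\le K\le\hat K_n+1/\gamma'\le\hat K_n+1/g.$$
So $g$ is accepted, and $\liminf\hat r_n\ge r_0$.

*Upper bound.* The pilot lies within distance $s_n$ of the compact set $S$, so $\mu(\tilde S_n\setminus S)\to0$. By (6), $\hat K_n=o(n/\log n)$.

Let $\gamma>r_0$ be rational, and let $B$ be given by Lemma 6.6. For large $n$ and all $g\ge\gamma$,
$$T_n(C_g(\mathcal X_n))\ge\mu(B)\frac n{\log n}>\hat K_n+\frac1g.$$
Thus $\limsup\hat r_n\le r_0$ almost surely. $\square$

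### Proof of Theorem 4.2

Part (b) rests on a deterministic lemma, in which the radius $\gamma$ may be arbitrarily large.

**Lemma 6.7.** *Assume $(R^r_\lambda)$, $\rho\le\min(r,\lambda,\gamma)$ and $0<h\le\rho/200$. Let $\mathcal X_n\subset S$ and $E=C_\gamma(\mathcal X_n)$. If $V_n(S)$ and $V_n(E)$ are both smaller than $\omega(\rho,h)$, then*
$$d_H(S,E)\le100h,\qquad d_H(\partial S,\partial E)\le100h.$$

*Proof. Step 1: inner inclusion.* By Lemma 6.2, an open ball of radius $\gamma$ that misses $\mathcal X_n$ also misses $S_h$. Hence $S_h\subset E$.

*Step 2: outer inclusion.* Let $x\in E$ with $\delta=\operatorname{dist}(x,S)>2h$. Note that $\delta<\gamma$. Place the origin at a point of $S$ nearest to $x$, so that $x=\delta u$ with $u=u(0)$.

The ball $B_\rho(\rho u)$ misses $\mathcal X_n$. Its cap $\{\langle w,u\rangle<h\}$ contains an open cone of height $h$ and base radius $\sqrt{\rho h}$, whose volume exceeds $\omega(\rho,h)$. So the cap contains a point $w\notin E$. This point satisfies $\|w\|^2<2\rho h$ and lies in a ball $B_\gamma(c)$ that misses $\mathcal X_n$.

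Put $o=-\rho u$. Then
$$\|w-o\|^2\le\rho^2+4\rho h\le(\rho+2h)^2.$$
By Step 1, $B_\gamma(c)$ misses $B_{\rho-h}[o]\subset S_h$. We may therefore write
$$c-o=(\gamma+\ell)e,\qquad\|e\|=1,\qquad\rho-h\le\ell\le\rho+2h.$$
Since $w\in B_\gamma(c)$, we have $\langle w-o,e\rangle>\ell\ge\rho-h$. Consequently $\|w-o-\rho e\|^2\le6\rho h$. As $w-o-\rho e=w+\rho(u-e)$, it follows that
$$\|u-e\|^2\le(\sqrt2+\sqrt6)^2h/\rho\le16h/\rho.$$

Because $x\in E$, we have $x\notin B_\gamma(c)$. Using $\gamma+\ell\le3\gamma$,
$$\begin{aligned}\gamma^2\le\|x-c\|^2&=(\gamma+\ell-\rho-\delta)^2+(\rho+\delta)(\gamma+\ell)\|u-e\|^2\\&\le\gamma(\gamma-\delta+2h)+48\gamma h(1+\delta/\rho).\end{aligned}$$
Thus $\delta\le50h+48h\delta/\rho\le50h+\delta/2$, and so $\delta\le100h$.

*Step 3: the distances.* By (G2), every point of $S$ is within $h$ of $S_h$. With Step 2, this proves the first bound.

A point of $\partial E$ is within $h$ of $\partial S$ if it lies in $S$, by Step 1. Otherwise it is within $100h$ of $\partial S$, by Step 2. Conversely, let $y\in\partial S$. Then $y-hu(y)\in E$, whereas $y+tu(y)\notin E$ for $100h<t\le\rho$. So $\partial E$ has a point within $100h$ of $y$. $\square$

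The tail bound for $K$ is Lemma 6.5. Let $\rho$ be the largest number of the form $2^{-j}$ such that
$$4\rho\le\min\{r,(1+K)^{-1}\}.$$
In part (b), require $\rho\le\lambda$ as well. In both cases $1/\rho\le L(1+K)$.

If $n<1/\rho$ or $s_n>r$, then $n\le L(1+K)$. The assertions then hold because all the sets lie in $B_D[0]$.

Otherwise, the grid contains a point $g\in[2\rho,4\rho]$. Since $g\le r$, we have $T_n(C_g(\mathcal X_n))\le K\le1/g$. So $g$ is accepted, and $\hat r_n\ge2\rho$. Moreover $\tilde S_n\subset S$, and hence $\hat K_n\le K$.

Let $\gamma\in[\hat r_n/2,\hat r_n]$ and $E=C_\gamma(\mathcal X_n)$. Then $\gamma\ge\rho$, and (2) gives
$$\max\{T_n(S),T_n(E)\}\le K+\frac1{2\rho}<\frac1\rho.\tag{7}$$
Since $C_\rho(\mathcal X_n)\subset S\cap E$, the definition of $W_n$ and (7) yield
$$d_\mu(S,E)\le\mu(S\setminus C_\rho(\mathcal X_n))+\mu(E\setminus C_\rho(\mathcal X_n))\le2\rho^{-3}n^{-q}.$$
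This proves (a).

For (b), put $h=(8d)^{dq}\rho^{-1}(\log n/n)^q$, so that $\omega(\rho,h)=\log n/(n\rho)$. If $h\le\rho/200$, then (7) and Lemma 6.7 bound both distances by $100h$. If not, both are at most $2D\le400Dh/\rho$. In either case they are at most $L(1+K)^2(\log n/n)^q$. $\square$

### Proof of Proposition 4.3

For uniform distributions on convex bodies in $[0,1]^d$, the minimax risk for $d_\mu$ is at least a constant times $n^{-q}$ (Mammen and Tsybakov, 1995; Brunel, 2016, Corollary 3 of the arXiv version). After the cube is shrunk by a fixed factor, all these distributions belong to $\mathcal P_r$. This proves the first claim.

The second claim uses dented balls, as in Mammen and Tsybakov (1995) and Arias-Castro et al. (2019). Choose $a>0$ such that $S_0=B_{a+\lambda}[0]$ lies in $B_D[0]$ and $f_0\mu(S_0)\le1$. For a unit vector $e$ and small $h>0$, let
$$S^e=\{x\in B_a[0]:\langle x,e\rangle\le a-h\}\oplus B_\lambda[0].$$
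The uniform laws on $S_0$ and $S^e$ belong to $\mathcal P_{r,\lambda}$. The two sets are at distance at least $h$ for both losses.

The dent $S_0\setminus S^e$ lies in the outer shell of thickness $h$ and in the cone $\{\langle x,e\rangle>(1-h/a)\|x\|\}$. So its relative volume satisfies $p\le Lh^{(d+1)/2}$. There are also $N\ge h^{-(d-1)/2}/L$ directions whose dents are disjoint.

Consider the likelihood ratio of the equal mixture of these $N$ sample laws to the sample law on $S_0$. Its second moment is
$$(1-p)^{-2n}\Big[\frac{(1-p)^n}N+\frac{N-1}N(1-2p)^n\Big]\le1+\frac{(1-p)^{-n}}N.$$
For $h=(\eta\log n/n)^q$ with $\eta>0$ small, this tends to $1$. So the total variation distance between the two laws tends to $0$. Any estimator therefore errs by at least $h/2$, with probability at least $1/2-o(1)$, for one of the $N+1$ supports. $\square$

### Proof of Theorem 4.4

Put $\Lambda=A(r_0/2)-A(r_0)>0$. The penalty in (3) comes from the inequality
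$$A(\nu r_0)-A(r_0)\le\psi(\nu)\Lambda,\qquad\tfrac12\le\nu\le1.\tag{8}$$
To prove it, fix a boundary point where the curvatures exist, and let
$$g(\tau)=\prod_i\big(\kappa_i+(1+\tau)/r_0\big)^{1/(d+1)},\qquad0\le\tau\le1.$$
The polynomial $g^{d+1}$ has nonnegative coefficients, so it is convex. By Minkowski's inequality on a two-point probability space,
$$g(\tau)\le\big[(1-\tau)g(0)^{d+1}+\tau g(1)^{d+1}\big]^{1/(d+1)}\le g(0)+\tau^{1/(d+1)}(g(1)-g(0)).$$
Taking $\tau=1/\nu-1$ and integrating against $\zeta_df^{-q}d\sigma$ gives (8).

Define the nondecreasing functions
$$M_n(s)=n^q\big(\mu(C_s(\mathcal X_n))-\mu(S)\big).$$
By Proposition 2.3, every subsequence has a further subsequence along which, almost surely, $M_n(s)\to-A(s)$ for all rational $s\in(0,r_0)$. Work along such a subsequence, at an outcome where also $K<\infty$ and $\hat r_n\to r_0$. Monotonicity of $M_n$ and continuity of $A$ imply that:

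- $M_n(\gamma_n)\to-A(s)$ whenever $\gamma_n\to s\in(0,r_0)$;
- $\liminf M_n(\gamma_n)\ge-A(r_0)$ whenever $\gamma_n\to r_0$.

In particular, $\Lambda_n=M_n(\hat r_n)-M_n(\hat r_n/2)$ satisfies $\liminf\Lambda_n\ge\Lambda$. By Theorem 4.2(a), the sequence $\Lambda_n$ is bounded.

By (3), $\hat\nu_n$ minimizes $M_n(\nu\hat r_n)+2\psi(\nu)\Lambda_n$ over its grid. Compare it with grid points tending to a fixed $\nu<1$, and then let $\nu\uparrow1$. This gives
$$\limsup\big[M_n(\hat\nu_n\hat r_n)+2\psi(\hat\nu_n)\Lambda_n\big]\le-A(r_0).\tag{9}$$
Suppose $\hat\nu_n$ had a cluster point $\nu<1$. By (8), the left side of (9) would be at least
$$-A(\nu r_0)+2\psi(\nu)\Lambda\ge-A(r_0)+\psi(\nu)\Lambda>-A(r_0),$$
which is impossible. Hence $\hat\nu_n\to1$. Now (9) and the second limit property above give $M_n(\hat\nu_n\hat r_n)\to-A(r_0)$, that is,
$$n^q\mu(S\setminus\hat S_n)-n^q\mu(\hat S_n\setminus S)\to A(r_0).$$

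For each rational $s<r_0$, eventually $C_s(\mathcal X_n)\subset\hat S_n$. Letting $s\uparrow r_0$ gives $\limsup n^q\mu(S\setminus\hat S_n)\le A(r_0)$. It follows that
$$n^q\mu(\hat S_n\setminus S)\to0,\qquad n^q\mu(S\setminus\hat S_n)\to A(r_0).$$

The initial subsequence was arbitrary, so $\hat\nu_n\to1$ and $n^qd_\mu(S,\hat S_n)\to A(r_0)$ in probability. The bound $L(1+K)^3$ of Theorem 4.2 has moments of all orders, which gives convergence in $L^p$. The statement about the ratio follows from Proposition 2.3 with $s=r_0$. $\square$
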